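\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kbar}{{\overline{K}}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\x}{{\mathbf x}}

\newenvironment{Proof}{\par\noindent{\sc Proof:}}%
                      {\hspace*{\fill}\nobreak$\Box$\par\medskip}
\newenvironment{ProofOf}[1]{\par\noindent{\sc Proof of #1:}}%
                      {\hspace*{\fill}\nobreak$\Box$\par\medskip}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
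\renewcommand{\arraystretch}{1.3}

\begin{document}

\title[The covariants of a genus one model]
{The covariants of a genus one model:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fisher proved that the covariants and the contravariants of a genus one
model of degree $n=2,3,4,5$ are free modules of rank $2$ over the ring
of invariants. We give a short proof, valid in every characteristic not
dividing $6n$. Given the ring of invariants, it needs no geometry of
curves and no invariant theory of finite groups, and each calculation
can be done by hand. The proof supplies a closed formula for the Hessian
in degree $5$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite[Theorem 2.7]{hess} Fisher determined the covariants and
contravariants of genus one models of degrees $n=2,3,4,5$. In particular
he showed that the Hessian of a binary quartic or ternary cubic has a
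counterpart in degrees $4$ and $5$. His proof puts every non-singular
model in Hesse form, computes the normaliser of the Heisenberg group,
and uses Klein's invariants and Molien's theorem to describe an
auxiliary module of rank $2n$. The Hessian is then extracted from the
composite of two contravariants. When $n=5$ this composite has degree
$361$, and an invariant of degree $350$ has to be computed and
cancelled. In this paper we prove the same theorem without any of these
steps.

There is a second proof for $n=5$ in \cite{enqI}, \cite{enqII}. It
applies to many other modules of covariants, and replaces the last step
by a criterion for extending a map from the Hesse family, but it retains
the earlier steps. In characteristic $0$ one may instead appeal to
Vinberg's theory of graded Lie algebras: see Panyushev \cite{Pan}, and
Benedetti, Faenzi and Marchesi \cite{BFM}, who obtain covariants as
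gradients of invariants of the ambient Lie algebra (of type $E_8$ when
$n=5$). Fisher and Radi\v{c}evi\'c \cite[Theorem 13.2]{FR} have recently
proved the analogous theorem for trivectors in dimension $9$. Like them
we write down generators explicitly, and show separately that they
generate.

In Section~\ref{sec:back} we state the theorem. The one result about
genus one models that we quote is the description of the ring of
invariants in \cite{inv}, which is needed for the statement and is also
the starting point of \cite{hess}. In Section~\ref{sec:hesse} we show
that both modules have rank at most $2$. The idea of restricting to the
Hesse family comes from \cite{hess}, but we only need its translates to
be dense. This follows by inspecting a tangent space spanned by
monomials, and rescaling as in \cite[Section 4]{enqII}. It is then
enough to find two elements that are independent outside codimension
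$2$. Criteria of this kind are standard; see for example \cite{PY}.

In Section~\ref{sec:contra} we treat the contravariants. As in
\cite{Salmon} and \cite{hess} the generators are the gradients
(evectants) of the invariants. Their independence outside codimension
$2$, which in characteristic $0$ is a case of a result of Knop
\cite{Knop}, follows here from Euler's identity. In
Section~\ref{sec:hessian} we construct the Hessian. For $n=4,5$ a
comparison of degrees shows that any non-zero covariant of weight $2$
will do, so a single evaluation finishes the proof. For $n=5$ we apply
to the model the square of an operator of degree $5$. This is in the
spirit of \cite{jac}, where the invariants are built from a different
covariant of that degree. We have not seen the resulting
formula~(\ref{H5}) elsewhere.

\section{Background and overview}
\label{sec:back}

Let $n \in \{2,3,4,5\}$ and let $K$ be a perfect field in which
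$6n \neq 0$. Points of vector spaces and groups are taken over the
algebraic closure $\Kbar$.

Let $W$ be a vector space with basis $x_0, \ldots, x_{n-1}$, and $V$ a
vector space of dimension $1,1,2,5$ (for $n=2,3,4,5$) with basis
$v_0, v_1, \ldots$. Subscripts are read modulo the dimension. The space
$X$ of {\em genus one models} of degree $n$ is respectively
\[ S^2V \otimes S^4W, \qquad V \otimes S^3W, \qquad V \otimes S^2W,
   \qquad \wedge^2V \otimes W. \]
Its elements are binary quartics, ternary cubics, pairs of quadrics, or
$5 \times 5$ alternating matrices of linear forms. When $n=2,3$ we omit
$v_0$ from the notation. The groups
\[ \G = \GL(V) \times \GL(W) \quad \text{and} \quad
   G = \SL(V) \times \SL(W) \]
act on $X$. For $g=[A,B] \in \G$ we put $g^T=[A^T,B^T]$ and
$g^{-T}=(g^T)^{-1}$. We set $\det g = \det A \det B$ if $n \le 4$, and
$\det g = (\det A)^2 \det B$ if $n=5$.

\begin{Definition}
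An {\em invariant} is an element of $K[X]^G$. A {\em covariant} is a
polynomial map $F : X \to X$, defined over $K$, with
$F(g\phi)=gF(\phi)$ for all $g \in G$. A {\em contravariant} satisfies
instead $F(g\phi)=g^{-T}F(\phi)$. In each case we say the {\em weight}
is $k$ if the transformation rule extends to all $g \in \G$ on
multiplying the right hand side by $(\det g)^k$.
\end{Definition}

Put $r=2n/(6-n)$, so that $r=1,2,4,10$. A central element $z \in \G$
acts on $X$ as a scalar $\lambda$, and $(\det z)^2=\lambda^r$. Since
$\G$ is the product of $G$ and its centre, a homogeneous invariant of
degree $jr$, covariant of degree $jr+1$, or contravariant of degree
$jr-1$ has weight $2j$.

\begin{Theorem}
\label{invthm}
The ring $K[X]^G$ is a polynomial ring in two homogeneous invariants
$c_4$ and $c_6$, of degrees $2r$ and $3r$. Likewise
$\Kbar[X]^G=\Kbar[c_4,c_6]$.
\end{Theorem}
\begin{Proof}
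See \cite[Theorem 4.4(i)]{inv} and its proof.
\end{Proof}

The result to be proved is the following.

\begin{Theorem}[Fisher]
\label{mainthm}
As modules over $K[c_4,c_6]$,
\begin{enumerate}
\item the covariants are free with a basis $U,H$ of weights $0,2$;
\item the contravariants are free with a basis $P,Q$ of weights $4,6$.
\end{enumerate}
\end{Theorem}

Here $U$ is the identity map and $H$ is called the {\em Hessian}.

\section{The Hesse family}
\label{sec:hesse}

We define models $s$ and $t_0, \ldots, t_{n-1}$ by
\[ \begin{array}{l@{\qquad}l@{\qquad}l}
n=2 & s = x_0^2x_1^2 & t_i = x_i^4 \\
n=3 & s = x_0x_1x_2 & t_i = x_i^3 \\
n=4 & s = v_0x_1x_3+v_1x_0x_2 & t_i = v_ix_i^2 \\
n=5 & s = \sum_i (v_{i+2} \wedge v_{i+3})x_i &
      t_i = (v_{i+1} \wedge v_{i+4})x_i.
\end{array} \]
The {\em Hesse family} is the plane $L \subset X$ spanned by $s$ and
$t=\sum t_i$.

\begin{Lemma}
\label{stable}
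Every covariant or contravariant maps $L$ to $L$.
\end{Lemma}
\begin{Proof}
Let $\zeta$ be a primitive $n$th root of unity. Define
$\sigma,\tau \in \G$ by
\[ \sigma : x_i \mapsto \zeta^i x_i, \ v_i \mapsto \zeta^{2i}v_i,
 \qquad \tau : x_i \mapsto x_{i+1}, \ v_i \mapsto v_{i+1}, \]
except that they act trivially on $V$ if $n=2,3$. For $n$ odd they lie
in $G$. For $n=2,4$ we bring them into $G$ by multiplying by $[1,\xi]$,
respectively $[\xi^{-2},\xi]$, where $\xi^n=-1$. This central element
acts trivially on $X$.

The monomials are eigenvectors for $\sigma$, and the fixed ones are
those appearing in $s$ and $t$. The terms of $s$ are permuted
cyclically by $\tau$, as are the terms of $t$. So $L$ is the subspace
fixed by $\sigma$ and $\tau$. It is also the subspace fixed by
$\sigma^{-T}$ and $\tau^{-T}$, since these act on $X$ as $\sigma^{-1}$
and $\tau$. The lemma follows.
\end{Proof}

\begin{Lemma}
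\label{dense}
The set $G \cdot L$ is Zariski dense in $X$.
\end{Lemma}
\begin{Proof}
Let $Y$ be the span of the $t_i$. We first show that
\begin{equation}
\label{slice}
 \G \times Y \to X \,; \quad (g,y) \mapsto g(s+y)
\end{equation}
is dominant, by checking that its derivative at $(1,0)$ is surjective.
The image of the derivative is $\T+Y$, where
$\T = (\mathfrak{gl}(V) \oplus \mathfrak{gl}(W))s$. We claim that $\T$
contains every monomial other than the $t_i$.

The space $\mathfrak{gl}(W)s$ is spanned by the
$x_j \, \partial s/\partial x_i$. If $n=2,3$ these already give all the
required monomials. If $n=4$ they give all but $v_0x_0x_2$ and
$v_1x_1x_3$, and these two lie in $\mathfrak{gl}(V)s$. If $n=5$ we
regard $0, \ldots, 4$ as the vertices of a pentagon. Then
$\mathfrak{gl}(W)s$ contains $(v_a \wedge v_b)x_i$ whenever $\{a,b\}$ is
a side. Suppose that $\{a,b\}$ is a diagonal other than $\{i+1,i+4\}$.
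It meets the side $\{i+2,i+3\}$, which we may therefore write as
$\{a,c\}$. Let $a'$ be the other neighbour of $c$. The element of
$\mathfrak{gl}(V)$ that sends $v_c$ to $v_b$, and kills the other basis
vectors, takes $s$ to
\[ \pm (v_a \wedge v_b)x_i \pm (v_{a'} \wedge v_b)x_j \]
for some $j$. As $b$ is equal or adjacent to $a'$, the second term lies
in $\T$. So the first does too, proving the claim.

Since $\G \cdot L=G \cdot L$, it remains to move $s+\sum a_it_i$ into
$L$ by an element of $\G$, when all the $a_i$ are non-zero. Consider the
substitution $x_i \mapsto \alpha_ix_i$, accompanied by
$v_i \mapsto (\alpha_{i-1}\alpha_{i+1})^{-1}v_i$ if $n=4$ and by
$v_i \mapsto \alpha_{i-1}\alpha_{i+1}v_i$ if $n=5$. Up to an overall
scalar it fixes $s$ and multiplies $t_i$ by
$\alpha_i^2/(\alpha_{i-1}\alpha_{i+1})$. The choice $\alpha_i=\beta^i$
for $0 \le i<n$ divides $a_0$ by $\beta^n$, multiplies $a_{n-1}$ by
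$\beta^n$, and leaves the other $a_i$ alone. Using this move and its
cyclic shifts we can make every $a_i$ equal to the same $n$th root of
$a_0 \cdots a_{n-1}$.
\end{Proof}

For polynomial maps $F_1,F_2 : X \to X$ we view $F_1 \wedge F_2$ as a
vector of polynomials, namely the $2 \times 2$ minors. By a {\em prime
invariant} we mean a homogeneous element of $\Kbar[X]^G$ that is
irreducible in $\Kbar[X]$.

\begin{Proposition}
\label{crit}
Let $F_1,F_2$ be homogeneous covariants, respectively contravariants.
If no prime invariant divides $F_1 \wedge F_2$, then they are a basis
for the $K[c_4,c_6]$-module of covariants, respectively contravariants.
\end{Proposition}
\begin{Proof}
The group $G$ is connected and has no non-trivial characters. So if it
preserves a non-zero form up to scalars, then the irreducible factors of
that form are prime invariants. In particular prime invariants exist,
and so $F_1 \wedge F_2 \neq 0$. The entries of $F_1 \wedge F_2$ span a
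$G$-stable space of forms. Applying the same remark to their greatest
common divisor shows that they are coprime.

Let $F$ be a covariant, respectively contravariant. Since $\dim L=2$,
Lemma~\ref{stable} shows that $F \wedge F_1 \wedge F_2$ vanishes on $L$.
It therefore vanishes on $G \cdot L$, and by Lemma~\ref{dense} it is
zero. Hence $F=aF_1+bF_2$ for unique $a,b \in K(X)$. From
\[ F \wedge F_2 = a \, F_1 \wedge F_2, \qquad
   F_1 \wedge F = b \, F_1 \wedge F_2 \]
and coprimality we see that $a$ and $b$ are polynomials. By uniqueness
they are fixed by $G$, and so belong to $K[c_4,c_6]$.
\end{Proof}

\section{The contravariants}
\label{sec:contra}

Let $\langle~,~\rangle$ be the apolarity pairing on $X$. Distinct
monomials are orthogonal, and a monomial containing
$\prod x_i^{e_i}$ pairs with itself to give $\prod e_i!$. The pairing
satisfies $\langle g\phi,\psi \rangle = \langle \phi,g^T\psi \rangle$,
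and is non-degenerate since $4! \neq 0$ in $K$. The gradient of a
polynomial $f$ is defined by
$\langle \nabla f(\phi),\psi \rangle = df_\phi(\psi)$. If
$f \circ g=f$ then the chain rule gives
$g^T \nabla f(g\phi)=\nabla f(\phi)$. Therefore
\[ P = \nabla c_4 \quad \text{and} \quad Q = \nabla c_6 \]
are contravariants. They have degrees $2r-1$ and $3r-1$, and hence
weights $4$ and~$6$.

\medskip

\begin{ProofOf}{Theorem~\ref{mainthm}(ii)}
Let $f$ be a prime invariant. As $c_4$ and $c_6$ are coprime in
$\Kbar[X]^G$, one of them, say $c$, is not divisible by $f$. The
hypersurface $\{f=0\}$ is reduced and irreducible, so it contains a
point $\phi$ with $\nabla f(\phi) \neq 0$ and $c(\phi) \neq 0$. Since
$6r \neq 0$ in $K$, Euler's identity gives
\[ \langle \nabla f(\phi),\phi \rangle = 0, \qquad
   \langle \nabla c(\phi),\phi \rangle = (\deg c) \, c(\phi) \neq 0. \]
Thus $\nabla f(\phi)$ and $\nabla c(\phi)$ are linearly independent.
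Both lie in the span of $P(\phi)$ and $Q(\phi)$, because $f$ and $c$ are
polynomials in $c_4$ and $c_6$. So $P \wedge Q$ does not vanish at
$\phi$, and is not divisible by $f$. Proposition~\ref{crit} now applies.
\end{ProofOf}

\section{The Hessian}
\label{sec:hessian}

In each case we write down a covariant $H$ of degree $r+1$, and so of
weight $2$, and evaluate it at one model.

\subsection{The cases $n=2,3$}
We take the classical Hessian
$\det(\partial^2\phi/\partial x_i \partial x_j)$, multiplied by $1/3$ if
$n=2$ and by $-1/2$ if $n=3$. Then
\begin{equation}
\label{val23}
H(x_0^3x_1) = -3x_0^4, \qquad H(x_0^3+x_1^2x_2) = 12x_0x_1^2.
\end{equation}

\subsection{The case $n=4$}
We identify $\phi=\frac12 \x^TM\x$ with the symmetric matrix $M$, whose
entries are linear forms in $v_0,v_1$. Let $N=\adj M$. Using subscripts
for derivatives with respect to $v_0$ and $v_1$, we put
\begin{equation}
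\label{H4}
H(M) = -\tfrac12 \big( M_0N_{11}M_0 - M_0N_{01}M_1 - M_1N_{01}M_0
        + M_1N_{00}M_1 \big).
\end{equation}
This is again a symmetric matrix of linear forms, and has degree $5$ in
$\phi$. It is $\SL(W)$-equivariant since $M \mapsto BMB^T$ induces
$N \mapsto B^{-T}NB^{-1}$. It is $\SL(V)$-equivariant since the bracket
is the contraction $\sum \eps_{ij}\eps_{kl}M_iN_{jl}M_k$, where $\eps$
is the determinant form. If $M=\Diag(v_0,v_1,v_0,v_1)$ then
$N=v_0v_1\Diag(v_1,v_0,v_1,v_0)$. The middle terms of~(\ref{H4}) vanish,
and the outer terms give
\begin{equation}
\label{val4}
H(M)=-M.
\end{equation}

\subsection{The case $n=5$}
We embed $\wedge^2V$ in $V \otimes V$ by
$u \wedge v = u \otimes v-v \otimes u$, and write
$\phi=\sum_{i,j}(v_i \otimes v_j)\phi_{ij}$ with
$\phi_{ij}=-\phi_{ji} \in W$. In this subsection {\em all products of
linear forms are taken in the exterior algebra of $W$}. We identify
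$\wedge^5W$ with the scalars by setting $x_0x_1x_2x_3x_4=1$.

Let $\eps$ be the determinant form on $V$, with $\eps_{01234}=1$. We
attach to $\phi$ an alternating bilinear map
$[~,~] : V \times V \to \wedge^2W \otimes V$, and then an endomorphism
$R_\phi$ of $V \otimes V$, by the rules
\begin{align}
\label{bracket}
[v_a,v_b] & = \tfrac12 \sum_{i,k,l,m}
   \eps_{abklm} \, \phi_{ik}\phi_{lm} \, v_i, \\
\label{R}
R_\phi(u \otimes v) & = \sum_{a,b} \phi_{ab} \, [v_a,u] \otimes [v_b,v].
\end{align}
The coefficients in~(\ref{R}) lie in $\wedge^5W$, so they are scalars,
of degree $5$ in $\phi$. Both rules are contractions of copies of $\phi$
with the determinant forms on $V$ and $W$. Hence $\phi \mapsto R_\phi$
is $G$-equivariant.

Since $\phi_{ab}=-\phi_{ba}$ and elements of $\wedge^2W$ are central,
$R_\phi$ anticommutes with the flip $u \otimes v \mapsto v \otimes u$.
Its square therefore preserves $\wedge^2V$, and
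\begin{equation}
\label{H5}
H(\phi) = -\tfrac{1}{48} \, (R_\phi^2 \otimes 1_W) \, \phi
\end{equation}
is a covariant of degree $11$.

\begin{Lemma}
\label{val5}
We have $H(s)=-s$.
\end{Lemma}
\begin{Proof}
The non-zero entries of $\phi=s$ are
$\phi_{i+2,i+3}=-\phi_{i+3,i+2}=x_i$. Put $y_i=x_{i-1}x_{i+1}$ and
$z_i=x_{i+2}x_{i+3}$. By~(\ref{bracket}),
\begin{align*}
[v_0,v_1] & = \textstyle\sum_i (\phi_{i2}x_1+\phi_{i4}x_0)v_i
            = y_1v_0+y_0v_1-2z_3v_3, \\
[v_0,v_2] & = -\textstyle\sum_i \phi_{i1}x_1v_i = y_2v_0+y_0v_2.
\end{align*}
Since $\tau \in G$ fixes $s$ we may shift all subscripts cyclically.
This gives the following values of $p_a=[v_a,v_2]$ and $q_a=[v_a,v_3]$.
\[ \begin{array}{c|l|l}
a & p_a & q_a \\ \hline
0 & y_2v_0+y_0v_2 & -y_0v_3-y_3v_0 \\
1 & y_2v_1+y_1v_2-2z_4v_4 & y_3v_1+y_1v_3 \\
2 & 0 & y_3v_2+y_2v_3-2z_0v_0 \\
3 & -y_3v_2-y_2v_3+2z_0v_0 & 0 \\
4 & -y_4v_2-y_2v_4 & -y_4v_3-y_3v_4+2z_1v_1
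\end{array} \]
Let $e=v_2 \otimes v_3$ and $e'=v_3 \otimes v_2$. By~(\ref{R}),
\[ R_s(e) = \sum_{k=0}^4 x_k \,
   (p_{k+2} \otimes q_{k+3} - p_{k+3} \otimes q_{k+2}). \]
The only non-zero products of $x_k$ with two of the $y_i,z_i$ are
\[ x_ky_{k+2}y_{k+3}=-1, \qquad x_ky_kz_k=-1, \qquad
   x_kz_{k+1}z_{k+4}=1, \]
and the table shows that the last two do not occur in this sum. The
terms with $k=0,1,2,3,4$ contribute $-e-e'$, $-e$, $-2e$, $-2e$, $-e$.
Adding these, and then using the flip, we obtain
\[ R_s(e)=-7e-e', \qquad R_s(e')=e+7e'. \]
So $R_s^2$ acts on the span of $e$ and $e'$ as $7^2-1=48$. By cyclic
symmetry it multiplies each $v_{i+2} \wedge v_{i+3}$ by $48$, and the
lemma follows.
\end{Proof}

\subsection{Completion of the proof}
We return to considering all of $n=2,3,4,5$.

\medskip

\begin{ProofOf}{Theorem~\ref{mainthm}(i)}
By Proposition~\ref{crit} we must show that a prime invariant $f$ cannot
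divide $U \wedge H$.

Suppose $n=2,3$. The elements $\Diag(\lambda,\lambda^{-1})$ and
$\Diag(\lambda,\lambda^4,\lambda^{-5})$ of $G$ multiply the models
$x_0^3x_1$ and $x_0^3+x_1^2x_2$ by $\lambda^2$ and $\lambda^3$
respectively. So $f$ vanishes at the model in question, whereas
by~(\ref{val23}) $U \wedge H$ does not.

Suppose $n=4,5$. Then $U \wedge H$ has degree $r+2<2r \le \deg f$, so it
suffices to show that it is non-zero. If it were zero then $H=hU$ for
some $h \in K(X)$. The entries of $U$ are coprime, so $h$ would be a
polynomial, and hence an invariant of degree $r$. Theorem~\ref{invthm}
would then force $h=0$. But $H \neq 0$ by~(\ref{val4}) and
Lemma~\ref{val5}.
\end{ProofOf}

\begin{Remark}
There is no non-zero invariant of weight $2$, so Theorem~\ref{mainthm}
determines $H$, $P$ and $Q$ up to scalars. We have scaled $H$ to agree
with \cite[Definition 6.6]{hess}. In particular~(\ref{H5}) is the
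covariant evaluated on non-singular models by the algorithm in
\cite[Section 11]{hess}. The formula applies equally to singular models.
\end{Remark}

\begin{Remark}
The number $48$ admits an independent check. The trace of $R_\phi^2$ on
$\wedge^2V$ is an invariant of degree $10$, and so is zero. The method
of Lemma~\ref{val5} gives
$R_s(v_1 \otimes v_4) = 4 \, v_1 \otimes v_4 - 8 \, v_4 \otimes v_1$.
Thus $R_s^2$ multiplies each $v_{i+1} \wedge v_{i+4}$ by $4^2-8^2=-48$,
as the vanishing of the trace requires.
\end{Remark}

\end{document}
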